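\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}
\title{A short proof that twisted multipliers characterize amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending results of Nebbia, Fendler, Bo\.zejko, Losert and Ruan, Lee and Xiong characterized amenability of a second countable locally compact group by the equality of a twisted Fourier-Stieltjes space with the associated space of completely bounded multipliers. We give a short and elementary proof of their theorem. The absence of an invariant mean yields a finite family of ping-pong sets that is stable under small perturbations. This gives one norm inequality for all non-amenable groups, discrete or not, from which we construct functions with large Fourier norm and small multiplier norm.
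\end{abstract}

\maketitle

\section{Introduction}

Many properties of a locally compact group $G$ can be read off from the function algebras attached to it. For instance, Leptin \cite{Lep} showed that $G$ is amenable exactly when Eymard's Fourier algebra $A(G)$ \cite{Eym} has a bounded approximate identity. A related test compares the Fourier-Stieltjes algebra with the completely bounded and the bounded multipliers of $A(G)$. The inclusions
$$B(G)\subseteq M_{cb}A(G)\subseteq MA(G)$$
are easily seen to be equalities for amenable $G$, but the converse is harder. For discrete groups it is due to Nebbia \cite{Neb} in the case of $MA(G)$, and to Fendler (unpublished) and Bo\.zejko \cite{Boz} in the case of $M_{cb}A(G)$. For non-discrete groups $MA(G)$ was treated by Losert \cite{Los}, and $M_{cb}A(G)$ by Ruan in an unpublished note. Lee and Xiong \cite{LX} found a gap in Losert's argument and gave a complete proof, which incorporates a correction by Losert; see also the comments in \cite{Run}.

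The setting of \cite{LX} allows a twist by a 2-cocycle $\sigma$, which brings in examples such as the non-commutative tori. Building on the discrete theory of B\'edos and Conti \cite{BC}, Lee and Xiong introduced spaces $A(G,\sigma)$ and $B(G,\sigma)$ for second countable $G$. Their main result \cite[Theorems 6.3 and 6.5]{LX} says that
$$G\text{ is amenable}\iff B(G,\sigma)=M_{cb}(A(G),A(G,\sigma))\iff B(G,\sigma)=M(A(G),A(G,\sigma)).$$
Their proof of amenability consists of two unrelated arguments. The discrete one follows Bo\.zejko. It uses a factorization theorem for completely bounded multipliers, Littlewood functions, the cotype 2 property of duals of $C^*$-algebras, and a theorem of Wysocza\'nski \cite{Wys}. The non-discrete one follows Losert and Ruan. It builds operators with orthogonal ranges by induction and functional calculus, obtains means from a matrix-valued integral estimate, and ends with a further amenability criterion of Losert.

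In this paper we prove the same theorem without these tools. Non-amenability is used once, through the Hahn-Banach theorem, to produce ping-pong sets with small overlap (Proposition \ref{prop-sets}). The Cauchy-Schwarz inequality turns these sets into an upper bound for multiplier norms (Lemma \ref{lem-upper}). Both steps are the same for all groups and do not involve the cocycle. A case distinction remains only for the test function, whose Fourier norm is bounded below by a fourth moment computation if $G$ is discrete, and with an approximate unit of the reduced $C^*$-algebra if it is not. No result of \cite{LX} or \cite{Los} is used. The sources of the individual ideas are given in Remarks \ref{rem-sources} and \ref{rem-Losert}.

\medskip

\textbf{Organization.}
Section \ref{sec-prelim} fixes notation and states the standard facts that we quote. Section \ref{sec-mult} introduces the multiplier spaces. The theorem is proved in Section \ref{sec-amen}, where the common estimate (Section \ref{subsec-common}) is followed by the test functions for discrete groups (Section \ref{subsec-discrete}) and for non-discrete groups (Section \ref{subsec-non-discrete}).

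\section{Preliminaries}\label{sec-prelim}

Throughout, $G$ is a second countable locally compact group with identity $e$ and left Haar measure $ds$, and $\lambda$ is its left regular representation. We freely use basic operator algebra theory, such as approximate units, polar decomposition and Kaplansky's density theorem \cite{Tak}.

\subsection{Amenability}

For a function $h$ on $G$ put $(s\cdot h)(x)=h(s^{-1}x)$. Let $LUC(G)$ be the real vector space of bounded continuous $h:G\to\Real$ for which $s\mapsto s\cdot h$ is continuous in the uniform norm. It is invariant under left translations. We need two textbook facts \cite[Theorems G.3.1 and G.3.2]{BHV}.
\begin{itemize}
\item[(A1)] If $LUC(G)$ has a left invariant mean, then $G$ is amenable.
\item[(A2)] If $G$ is amenable, there is a net of unit vectors $\xi_j\in L^2(G)$ such that $\la\lambda(\cdot)\xi_j,\xi_j\ra\to1$ uniformly on compact sets.
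\end{itemize}

\subsection{Twisted algebras and twisted Fourier(-Stieltjes) spaces}

We fix a \emph{2-cocycle}, that is, a Borel map $\sigma:G\times G\to\tor$ with
$$\sigma(s,t)\sigma(st,r)=\sigma(s,tr)\sigma(t,r),\qquad \sigma(s,e)=\sigma(e,s)=1.$$
A \emph{$\sigma$-representation} is a weakly Borel map $\pi$ from $G$ to the unitaries of a separable Hilbert space such that $\pi(s)\pi(t)=\sigma(s,t)\pi(st)$. For $f\in L^1(G)$ put $\pi(f)=\int_G f(s)\pi(s)\,ds$. The full twisted group $C^*$-algebra $C^*(G,\sigma)$ is the completion of the twisted convolution algebra $L^1(G,\sigma)$ for the norm $\sup_\pi\|\pi(f)\|$. It is separable, and its non-degenerate representations on separable Hilbert spaces are exactly the maps $f\mapsto\pi(f)$ \cite{EL,BS}.

The regular $\sigma$-representation acts on $L^2(G)$ by
$$\lambda_\sigma(s)\xi(t)=\sigma(s,s^{-1}t)\xi(s^{-1}t).$$
The norm closure of $\lambda_\sigma(L^1(G))$ is the reduced algebra $C^*_r(G,\sigma)$, and its weak$^*$ closure is $VN(G,\sigma)$. Multiplication by $\lambda_\sigma(s)$ on either side preserves $C^*_r(G,\sigma)$, and the span of $\lambda_\sigma(G)$ is a weak$^*$-dense $*$-subalgebra of $VN(G,\sigma)$.

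\begin{defn}
The {\bf twisted Fourier-Stieltjes space} $B(G,\sigma)\subseteq L^\infty(G)$ consists of the coefficient functions $\la\pi(\cdot)\xi,\eta\ra$ of $\sigma$-representations. The {\bf twisted Fourier space} $A(G,\sigma)$ is the predual of $VN(G,\sigma)$, an element $u$ being regarded as the function $u(s)=\la\lambda_\sigma(s),u\ra$.
\end{defn}

By polar decomposition and the GNS construction, every bounded functional on $C^*(G,\sigma)$ is a coefficient $\la\pi(\cdot)\xi,\eta\ra$ with $\|\xi\|\|\eta\|$ equal to its norm. Thus $B(G,\sigma)=C^*(G,\sigma)^*$ under the pairing $\int_G f\varphi$, and we write $\|\cdot\|_B$ for the dual norm. For $u\in A(G,\sigma)$ we have $\la\lambda_\sigma(f),u\ra=\int_G fu$. By Kaplansky's theorem, the norm $\|u\|_A$ can be computed on $C^*_r(G,\sigma)$, which is a quotient of $C^*(G,\sigma)$. Hence
\begin{equation}\label{eq-AB}
A(G,\sigma)\subseteq B(G,\sigma)\quad\text{and}\quad\|u\|_A=\|u\|_B\quad(u\in A(G,\sigma)).
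\end{equation}
When $\sigma\equiv1$ it is omitted from the notation.

\section{Twisted multiplier spaces}\label{sec-mult}

\begin{defn}
The space $M(A(G),A(G,\sigma))$ consists of those $\varphi\in L^\infty(G)$ for which $m_\varphi:v\mapsto\varphi v$ is a bounded map from $A(G)$ to $A(G,\sigma)$. Write $M_\varphi:VN(G,\sigma)\to VN(G)$ for the adjoint of $m_\varphi$. The subspace $M_{cb}(A(G),A(G,\sigma))$ is defined by the condition
$$\|\varphi\|_{cb}:=\|m_\varphi\|_{cb}=\sup_{n\ge1}\|\mathrm{id}_{M_n}\otimes M_\varphi\|<\infty.$$
\end{defn}

Each $s\in G$ admits a (continuous) $v\in A(G)$ with $\|v\|_A=v(s)=1$, so $\|\varphi\|_\infty\le\|m_\varphi\|$. A Cauchy sequence of multipliers therefore converges both in $L^\infty(G)$ and as a sequence of maps, and both multiplier spaces are Banach spaces.

The next statement is Fell's absorption principle, used as in \cite{DCH}.

\begin{prop}\label{prop-Fell}
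Let $\varphi=\la\pi(\cdot)\xi,\eta\ra$ for a $\sigma$-representation $\pi$ on $\Hi$. Then $\varphi$ is a multiplier with $\|\varphi\|_{cb}\le\|\xi\|\|\eta\|$, and $M_\varphi(\lambda_\sigma(s))=\varphi(s)\lambda(s)$ for all $s\in G$. In particular, we have contractive inclusions
\begin{equation}\label{eq-incl}
B(G,\sigma)\subseteq M_{cb}(A(G),A(G,\sigma))\subseteq M(A(G),A(G,\sigma)).
\end{equation}
\end{prop}

\begin{proof}
Define $V_\xi:L^2(G)\to L^2(G;\Hi)$ by $V_\xi f(t)=f(t)\pi(t)^*\xi$, and define $V_\eta$ likewise. The map $\Phi(T)=V_\eta^*(T\otimes1)V_\xi$ is normal, with $\|\Phi\|_{cb}\le\|\xi\|\|\eta\|$. Since $\sigma(s,s^{-1}t)\pi(t)\pi(s^{-1}t)^*=\pi(s)$, we get $\Phi(\lambda_\sigma(s))=\varphi(s)\lambda(s)$. So $\Phi$ maps $VN(G,\sigma)$ into $VN(G)$, and its preadjoint is $m_\varphi$.
\end{proof}

By normality and Kaplansky's theorem, for such a function $\varphi$ we have
\begin{equation}\label{eq-cb}
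\|\varphi\|_{cb}=\sup\Big\{\Big\|\sum_t\varphi(t)\,b_t\otimes\lambda(t)\Big\|\;:\;\Big\|\sum_t b_t\otimes\lambda_\sigma(t)\Big\|\le1\Big\},
\end{equation}
where $(b_t)_{t\in G}$ runs over the finitely supported families in $M_n$, $n\ge1$.

\section{Amenability and twisted multipliers}\label{sec-amen}

We start with the easy direction, for which the classical argument applies.

\begin{thm}\label{thm-easy}
If $G$ is amenable, then the three spaces in \eqref{eq-incl} coincide isometrically.
\end{thm}

\begin{proof}
Let $\varphi\in M(A(G),A(G,\sigma))$, and let $v_j=\la\lambda(\cdot)\xi_j,\xi_j\ra$ be as in (A2). For $f\in L^1(G)$,
$$\Big|\int_G f\varphi\Big|=\lim_j\Big|\int_G f\varphi v_j\Big|=\lim_j|\la\lambda_\sigma(f),\varphi v_j\ra|\le\|m_\varphi\|\,\|\lambda_\sigma(f)\|.$$
Hence $\varphi\in B(G,\sigma)$ and $\|\varphi\|_B\le\|m_\varphi\|$.
\end{proof}

The converse will be proved in the following form.

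\begin{thm}\label{thm-hard}
Suppose that $G$ is not amenable. Then for every $\eps>0$ there is $u\in A(G,\sigma)$ with
\begin{equation}\label{eq-goal}
\|u\|_A\ge\tfrac12\quad\text{and}\quad\|u\|_{cb}\le2\eps.
\end{equation}
Consequently $B(G,\sigma)$ is a proper subspace of $M_{cb}(A(G),A(G,\sigma))$, and hence of $M(A(G),A(G,\sigma))$.
\end{thm}

The last sentence follows from the first. Indeed, if the first inclusion in \eqref{eq-incl} were onto, the open mapping theorem would give a constant $C$ with $\|\cdot\|_B\le C\|\cdot\|_{cb}$. This is incompatible with \eqref{eq-AB} and \eqref{eq-goal} for small $\eps$. For the rest of the paper we fix a non-amenable $G$ and $\eps>0$, and we construct $u$.

\subsection{An inequality for non-amenable groups}\label{subsec-common}

\begin{prop}\label{prop-sets}
There are a finite set $S\subseteq G$, numbers $\mu_s>0$ with $\sum_{s\in S}\mu_s=1$, and for each $s\in S$ a neighborhood $U_s$ of $s$ and Borel sets $E_s,F_s\subseteq G$, such that
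\begin{equation}\label{eq-sets}
\sum_{s\in S}\mu_s1_{E_s}\le\eps^2,\qquad\sum_{s\in S}\mu_s1_{F_s}\le\eps^2,\qquad U_s(G\setminus F_s)\subseteq E_s\quad(s\in S).
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be the span of the functions $h-s\cdot h$ with $h\in LUC(G)$ and $s\in G$. If $\sup g\ge0$ for all $g\in N$, then by Hahn-Banach the zero functional on $N$ extends to a functional on $LUC(G)$ dominated by $\sup$. Such a functional is a left invariant mean, contrary to (A1). After rescaling, we therefore find $s_j\in G$ and $h_j\in LUC(G)$ with
$$\sum_{j=1}^n(h_j-s_j\cdot h_j)\le-1.$$

Consider random elements $(\bs,\bh)$ of $G\times LUC(G)$ that take finitely many values. Call such a pair \emph{$r$-small} if, at every point of $G$,
$$\Ex\exp(\bh)\le r\quad\text{and}\quad\Ex\exp(-\bs\cdot\bh)\le r.$$
Choose $(\bs,\bh)$ uniformly from the list of $2n$ pairs $(s_j,\delta h_j)$ and $(s_j^{-1},-\delta\,s_j\cdot h_j)$. Then both expectations equal
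$$\frac1{2n}\sum_{j=1}^n\big(\exp(\delta h_j)+\exp(-\delta\,s_j\cdot h_j)\big)\le1-\frac{\delta}{2n}+O(\delta^2),$$
uniformly on $G$ as $\delta\downarrow0$. So there is an $r$-small pair with $r<1$.

If $(\bs_1,\bh_1)$ and $(\bs_2,\bh_2)$ are independent and $r$-small, then $(\bs,\bh)=(\bs_2\bs_1,\ \bh_1+\bs_1^{-1}\cdot\bh_2)$ is $r^2$-small. To see this, write
$$\bh(x)=\bh_1(x)+\bh_2(\bs_1x),\qquad(\bs\cdot\bh)(x)=(\bs_1\cdot\bh_1)(\bs_2^{-1}x)+(\bs_2\cdot\bh_2)(x).$$
In $\Ex\exp(\bh)$ average over the second pair first, and in $\Ex\exp(-\bs\cdot\bh)$ average over the first pair first. By iteration we obtain a pair $(\bs,\bh)$ that is $\eps^2/3$-small.

Let $\mu$ be the law of $\bs$, let $S$ be its support, and put $k_s=\Ex[\bh\mid\bs=s]\in LUC(G)$. Jensen's inequality gives
$$\sum_{s\in S}\mu_s\exp(k_s)\le\eps^2/3,\qquad\sum_{s\in S}\mu_s\exp(-s\cdot k_s)\le\eps^2/3.$$
Now set
$$E_s=\{s\cdot k_s\le0\},\qquad F_s=\{k_s\ge-1\},\qquad U_s=\{t\in G:\|t\cdot k_s-s\cdot k_s\|_\infty<1\}.$$
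The two inequalities in \eqref{eq-sets} follow from $1_{E_s}\le\exp(-s\cdot k_s)$ and $1_{F_s}\le3\exp(k_s)$. Finally, if $t\in U_s$ and $y\notin F_s$, then
$$(s\cdot k_s)(ty)<(t\cdot k_s)(ty)+1=k_s(y)+1<0,$$
so that $ty\in E_s$.
\end{proof}

We keep $S$, $\mu_s$ and $U_s$ as in the proposition from now on.

\begin{lem}\label{lem-upper}
For $s\in S$, let $X_s\in M_m\otimes\operatorname{span}\lambda(U_s)$ be contractions, and let $a_s\in M_n$ satisfy $\sum_s a_s^*a_s\le1$ and $\sum_s a_sa_s^*\le1$. Then
$$\Big\|\sum_{s\in S}\mu_s^{1/2}\,a_s\otimes X_s\Big\|\le2\eps.$$
\end{lem}

\begin{proof}
Let $P_s$ and $Q_s$ be the operators of multiplication by $1_{E_s}$ and $1_{F_s}$ on $L^2(G;\Comp^m)$. The inclusion in \eqref{eq-sets} gives $(1-P_s)X_s(1-Q_s)=0$. Hence the sum to be estimated equals
$$\sum_s\big(1\otimes\mu_s^{1/2}P_s\big)\big(a_s\otimes X_s\big)+\sum_s\big(a_s\otimes(1-P_s)X_s\big)\big(1\otimes\mu_s^{1/2}Q_s\big).$$
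By the Cauchy-Schwarz inequality $\|\sum y_sz_s\|^2\le\|\sum y_sy_s^*\|\,\|\sum z_s^*z_s\|$, the squared norms of these two terms are at most $\|\sum\mu_sP_s\|\,\|\sum a_s^*a_s\|$ and $\|\sum a_sa_s^*\|\,\|\sum\mu_sQ_s\|$. Both are at most $\eps^2$ by \eqref{eq-sets}.
\end{proof}

\begin{rem}\label{rem-sources}
The first paragraph of the proof of Proposition \ref{prop-sets} is Dixmier's criterion \cite{Dix}, and the exponential moments are the usual device from large deviations. For discrete groups, splittings like \eqref{eq-sets} underlie the theory of Littlewood functions \cite{Var,Wys,Pis}. One is obtained from Hall's marriage theorem in \cite{OAI}. Working in $LUC(G)$ supplies the neighborhoods $U_s$, which make the splitting usable in non-discrete groups. The proof of Lemma \ref{lem-upper} is the argument of Powers \cite{Pow} and Haagerup-Pisier \cite{HP} for free groups; compare \cite[Theorem 0.1]{Pis}.
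\end{rem}

\subsection{Proof of Theorem \ref{thm-hard} for discrete groups}\label{subsec-discrete}

As in \cite{Boz}, we use random signs. For $z\in\tor^S$ put
$$x=\sum_{s\in S}z_s\mu_s^{1/2}\lambda_\sigma(s),\qquad u=\la\lambda_\sigma(\cdot)\delta_e,x\delta_e\ra=\sum_{s\in S}\overline{z_s}\,\mu_s^{1/2}\delta_s.$$

Let $T=\sum_tb_t\otimes\lambda_\sigma(t)$ be a contraction as in \eqref{eq-cb}. Applying $T$ and $T^*$ to the vectors $\zeta\otimes\delta_e$, $\zeta\in\Comp^n$, shows that $\sum_tb_t^*b_t\le1$ and $\sum_tb_tb_t^*\le1$. Lemma \ref{lem-upper} with $a_s=b_s$ and $X_s=\overline{z_s}\lambda(s)$ now gives $\|u\|_{cb}\le2\eps$, for every $z$.

For the lower bound we use Littlewood's fourth moment argument. Let $\tau=\la\,\cdot\,\delta_e,\delta_e\ra$, so that $\tau(|x|^2)=1$. Expand $\tau(|x|^4)=\tau(x^*xx^*x)$ and average over $z\in\tor^S$. The term containing $\overline{z_s}z_t\overline{z_{s'}}z_{t'}$ survives only if $(t,t')$ is $(s,s')$ or $(s',s)$, and its modulus is then at most $\mu_s\mu_{s'}$. So we can fix $z$ with $\tau(|x|^4)\le2$. H\"older's inequality for the spectral measure of $|x|$ in the state $\tau$ gives
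$$1=\tau(|x|^2)\le\tau(|x|)^{2/3}\,\tau(|x|^4)^{1/3},$$
whence $\tau(|x|)\ge2^{-1/2}$. With the polar decomposition $x=v|x|$ in $VN(G,\sigma)$, we conclude that
$$\|u\|_A\ge|\la v,u\ra|=\tau(x^*v)=\tau(|x|)\ge\tfrac12.$$
This proves \eqref{eq-goal}. \qed

\subsection{Proof of Theorem \ref{thm-hard} for non-discrete groups}\label{subsec-non-discrete}

Here, as in \cite{Los}, we add up functions concentrated on smaller and smaller sets. Let $(V_k)$ be a decreasing base of compact neighborhoods of $e$, and let $\xi_k=1_{V_k}/\|1_{V_k}\|_2$. For $s\in G$ put
$$w_{s,k}=\la\lambda_\sigma(\cdot)\xi_k,\lambda_\sigma(s)\xi_k\ra\in A(G,\sigma).$$
This function vanishes outside $sV_kV_k^{-1}$, and $\|w_{s,k}\|_A=w_{s,k}(s)=1$.

\begin{lem}\label{lem-add}
If $G$ is not discrete, then for all $u\in A(G,\sigma)$, $s\in G$ and $c>0$,
$$\lim_k\|u+c\,w_{s,k}\|_A=\|u\|_A+c.$$
\end{lem}

\begin{proof}
The measure of $sV_kV_k^{-1}$ tends to $0$, because points are null sets. Hence $\int_Gfw_{s,k}\to0$ for $f\in L^1(G)$, and by density $\la b,w_{s,k}\ra\to0$ for all $b\in C^*_r(G,\sigma)$.

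Given $\delta>0$, take a contraction $a\in C^*_r(G,\sigma)$ with $\operatorname{Re}\la a,u\ra>\|u\|_A-\delta$. For $q\in C^*_r(G,\sigma)$ with $0\le q\le1$, consider
$$T=qaq+(1-q)\lambda_\sigma(s)(1-q).$$
This is a contraction, by the Cauchy-Schwarz inequality and $q^2+(1-q)^2\le1$. As $q$ runs through an approximate unit, $q\to1$ strongly, and so $T\to a$ in the weak$^*$ topology. Fix $q$ such that $\operatorname{Re}\la T,u\ra>\|u\|_A-\delta$. Since $T-\lambda_\sigma(s)\in C^*_r(G,\sigma)$ and $\la\lambda_\sigma(s),w_{s,k}\ra=1$, we have $\la T,w_{s,k}\ra\to1$. Thus
$$\liminf_k\|u+c\,w_{s,k}\|_A\ge\lim_k\operatorname{Re}\la T,u+c\,w_{s,k}\ra>\|u\|_A+c-\delta.$$
The upper bound is the triangle inequality.
\end{proof}

Starting from the zero function, apply Lemma \ref{lem-add} once for each $s\in S$, with $c=\mu_s$. At each step choose $k=k(s)$ so large that $w_s:=w_{s,k}$ vanishes outside $U_s$ and adding $\mu_sw_s$ increases the norm by at least $\mu_s/2$. Then
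$$u=\sum_{s\in S}\mu_sw_s\quad\text{satisfies}\quad\|u\|_A\ge\tfrac12.$$

Let $T=\sum_tb_t\otimes\lambda_\sigma(t)$ be a contraction as in \eqref{eq-cb}, and put $X_s=\sum_tw_s(t)\,b_t\otimes\lambda(t)$. Only points $t\in U_s$ contribute to $X_s$, and $\|X_s\|\le1$ by Proposition \ref{prop-Fell}. Lemma \ref{lem-upper} with the scalars $a_s=\mu_s^{1/2}$ gives
$$\Big\|\sum_tu(t)\,b_t\otimes\lambda(t)\Big\|=\Big\|\sum_{s\in S}\mu_sX_s\Big\|\le2\eps.$$
Hence $\|u\|_{cb}\le2\eps$. This proves \eqref{eq-goal} and completes the proof of Theorem \ref{thm-hard}. \qed

\begin{rem}\label{rem-Losert}
The idea that sharply concentrated functions add up as in $\ell^1$ is Losert's. Lemma \ref{lem-add} takes the place of \cite[Proposition 1]{Los} and of its corrected form \cite[Proposition 6.17]{LX}; see \cite{FG} for related $\ell^1$-sets in $A(G)$. The formula for $T$ is of the kind used to show that a closed ideal of a $C^*$-algebra is an $M$-ideal (see \cite{SW}). It removes the need to keep a growing family of operators mutually orthogonal, which is where the gap in \cite{Los} occurred.
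\end{rem}

\begin{rem}
In \cite{LX} the cocycle is taken to be continuous near the identity, which we have not needed. For $\sigma\equiv1$ second countability can be dropped as well: one works with continuous unitary representations on arbitrary Hilbert spaces and lets $(V_k)$ be a net.
\end{rem}

\end{document}
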